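\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{constr}[theo]{Construction}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\bbK{\mathbb{K}}
\def\id{\mathrm{id}}
\def\cl{\operatorname{cl}}
\def\res{\operatorname{res}}
\def\colim{\operatorname{colim}}
\def\fb{\mathrm{fb}}
\def\ts{\mathrm{t.s.}}
\def\Loc{\mathbf{Loc}}
\def\Alg{\mathbf{Alg}}
\def\Fun{\mathbf{Fun}}
\def\Fin{\mathbf{Fin}_\ast}
\def\Dia{\mathbf{Dia}}
\def\AQFT{\mathbf{AQFT}}
\def\FFT{\mathbf{FFT}}
\def\VV{\mathbf{V}}
\def\PP{\mathcal{P}}
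\def\EE{\mathcal{E}}
\def\BB{\mathcal{B}}
\def\QQ{\mathcal{Q}}
\def\AAA{\mathfrak{A}}
\def\FFF{\mathfrak{F}}
\def\sk{\vspace{2mm}}

\title{Algebraic and functorial quantum field theory without additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Algebraic and functorial quantum field theories on globally hyperbolic Lorentzian manifolds are known to be equivalent if they satisfy the time-slice axiom, are additive, and take values in an ordinary category. It is shown that the last hypothesis can be removed and that additivity cannot: in every dimension $m\geq 2$, the comparison functor is neither full nor essentially surjective without it. Functorial theories satisfying the time-slice axiom are identified with algebraic theories that are covariant only under Cauchy and future-bounded embeddings. If bordisms may also run backward in time, the two notions become equivalent without additivity, for every symmetric monoidal $\infty$-category as target.
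\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
Quantum field theory (QFT) has been axiomatized in several ways, and it is a basic problem to decide when two sets of axioms describe the same objects. Three frameworks are in wide use: 1.)~algebraic QFT (AQFT) \cite{HK,BFV}, 2.)~functorial QFT (FFT) \cite{Atiyah,Segal,ST}, and 3.)~factorization algebras \cite{CG}. This paper concerns the first two.
\sk

An AQFT attaches an algebra of observables to each globally hyperbolic spacetime and a homomorphism to each causally convex embedding. Its dynamics is expressed by the time-slice axiom, which is always part of the definition below. A Lorentzian FFT attaches an algebra to each germ of a Cauchy surface and an evolution map to each bordism between such germs.
\sk

Bunk, MacManus and Schenkel showed in \cite{BMS1} that every AQFT has an underlying FFT, and that FFTs satisfying the time-slice axiom are equivalent to AQFTs whose covariance is restricted to Cauchy morphisms. In \cite{BMS2} they recovered the spatially local structure by admitting bordisms from several causally disjoint partial Cauchy surfaces to a later full one. Their theorem, which is the strongest comparison known to us, is an equivalence between \emph{additive} AQFTs and \emph{additive} FFTs satisfying the time-slice axiom, with values in an ordinary category of algebras. Additivity means that global observables are a colimit of compactly localized ones. It also enters the comparison with factorization algebras in \cite{BPS}. Two questions remain. Is additivity really needed, as suggested in the introduction of \cite{BMS2}? And does the comparison extend to the $\infty$-categorical targets required by gauge theory, a possibility raised in the introduction of \cite{BCGS}?
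\sk

The aim of this paper is to answer both questions and to obtain an equivalence which covers all AQFTs. Call an embedding \emph{future-bounded} if its image lies in the past of a Cauchy surface. For every symmetric monoidal $\infty$-category $\VV$, Theorem~\ref{theo:main} provides a commutative square
\begin{equation}\label{eqn:square}
\begin{gathered}
\xymatrix@C=4em{
\AQFT_m(\VV)\ar[r]^-{\simeq}\ar[d]_-{\res} & \FFT_m^{\leftrightarrow}(\VV)\ar[d]^-{\res}\\
\AQFT_m^{\fb}(\VV)\ar[r]^-{\simeq} & \FFT_m^{\ts}(\VV)
}
\end{gathered}
\end{equation}
whose rows are equivalences. No additivity is assumed. The bottom row says exactly what an FFT in the sense of \cite{BMS2} is when it satisfies the time-slice axiom: it is an AQFT which is covariant under Cauchy and future-bounded embeddings. The top row identifies all AQFTs with \emph{two-sided} FFTs, whose bordisms are not required to be ordered in time. For ordinary targets, a two-sided FFT is a forward FFT together with a backward FFT, subject to one exchange law (Theorem~\ref{theo:exchange}).

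The vertical functors restrict to equivalences on additive theories, which extends the theorem of \cite{BMS2} to $\infty$-categories (Corollary~\ref{cor:additive}). In general they are not equivalences. For each $m\geq 2$ we construct two non-isomorphic AQFTs with the same underlying FFT, and an FFT satisfying the time-slice axiom which underlies no AQFT (Theorem~\ref{theo:counter}). So forward evolution alone does not determine an AQFT.
\sk

The bordisms and their gluing are taken from \cite{BMS1,BMS2}. Replacing additivity by a restriction on the embeddings is an idea of \cite{BCGS}, where relatively compact embeddings are used to compare AQFTs with factorization algebras. Our categorical tool is a case of Mazel-Gee's theorem on Rezk nerves \cite{MG,AC,ACP}. As in \cite{BMS2}, we regard an AQFT as an algebra over the prefactorization operad. For $\infty$-categorical targets we do not compare this with other models of homotopical AQFTs, and we do not address the open problem of \cite{BCGS} on factorization algebras.
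\sk

The paper is organized as follows. Section~\ref{sec:prelim} collects Lorentzian and operadic background. Section~\ref{sec:bord} constructs the forward, backward and two-sided bordisms. Section~\ref{sec:comparison} proves the comparison theorems, and Section~\ref{sec:examples} contains the counterexamples. Appendix~\ref{app:loc} proves the localization criterion.

\section{\label{sec:prelim}Preliminaries}
\subsection{Lorentzian geometry}
Fix $m\geq 1$. A \emph{spacetime} is a non-empty, not necessarily connected, oriented and time-oriented globally hyperbolic Lorentzian $m$-manifold. All underlying sets are taken inside one fixed set of cardinality greater than the continuum, so that our categories are small and points can be renamed freely. The morphisms of $\Loc_m$ are the isometric embeddings which preserve both orientations and have open, causally convex image. A \emph{Cauchy surface} is a subset met exactly once by every inextensible time-like curve. A morphism is \emph{Cauchy} if its image contains a Cauchy surface of the target. Causal curves are future directed and need only be continuous. We write $p\leq q$ for $q\in J^+(p)$ and put $J(K)=J^+(K)\cup J^-(K)$. A \emph{future set} is a subset $O$ with $J^+(O)=O$.

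We use the following standard facts \cite{ONeill,Minguzzi}. Here $\Sigma$ is a Cauchy surface of $M$, and $K,K'\subseteq M$ are compact.
\begin{itemize}
\item[(G1)] $M$ is the disjoint union of $I^-(\Sigma)$, $\Sigma$ and $I^+(\Sigma)$, and every inextensible causal curve meets all three. The sets $J^\pm(\Sigma)=\Sigma\cup I^\pm(\Sigma)$ are closed.
\item[(G2)] The relation $\leq$ is closed. The sets $J^+(K)\cap J^-(K')$ and $J^\pm(K)\cap J^\mp(\Sigma)$ are compact. A future inextensible causal curve eventually leaves $K$ for good.
\item[(G3)] A non-empty causally convex open $U\subseteq M$ is a spacetime. An inextensible causal curve of $M$ meets $U$ in at most one interval, which is inextensible in $U$. The inclusion is Cauchy if and only if all such curves meet $U$. In this case the Cauchy surfaces of $U$ are the Cauchy surfaces of $M$ contained in $U$.
\item[(G4)] Given $K$ and Cauchy surfaces $\Sigma_1,\dots,\Sigma_k$, there is a Cauchy surface $S$ such that $I^-(S)$ contains all of them. (Take a Cauchy surface of $\bigcap_i I^+(\Sigma_i)\setminus J^-(K)$.)
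\item[(G5)] Two local isometries on $M$ which agree near $\Sigma$ are equal.
\end{itemize}

\begin{lem}\label{lem:closure}
Let $S$ be a Cauchy surface and $\cl A\subseteq I^-(S)$. Then $\cl J^-(A)\subseteq I^-(S)$.
\end{lem}
\begin{proof}
Let $r_k\to r$ with $r_k\leq a_k\in A$, and choose $p\in I^-(r)$. For large $k$, the point $a_k$ lies in the compact set $J^+(p)\cap J^-(S)$. A subsequence converges to some $a\in\cl A$, and $r\leq a\in I^-(S)$.
\end{proof}

The injectivity argument in the next lemma is familiar from the theory of maximal Cauchy developments, see \cite{Sbierski}.
\begin{lem}\label{lem:immersion}
Let $\phi:Z\to N$ be a local isometry of spacetimes which preserves both orientations and maps a Cauchy surface $\Sigma$ bijectively onto a Cauchy surface $S$. Then $\phi$ is a Cauchy morphism.
\end{lem}
\begin{proof}
Suppose $\phi(p)=\phi(q)$. Choose a maximal time-like geodesic $\gamma$ starting at this point, and let $\gamma_p,\gamma_q$ be the maximal geodesics starting at $p,q$ whose initial vectors lift that of $\gamma$. Both meet $\Sigma$ at the unique parameter at which $\gamma$ meets $S$. There they have the same position and velocity, so $p=q$. Thus $\phi$ is an open embedding.

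Each component of the intersection of an inextensible time-like curve with $\phi(Z)$ contains a point of $S$, so there is only one component. If $p\leq r\leq q$ with $p,q\in\phi(Z)$, then $r$ lies on a time-like curve joining a point of $\phi(Z)\cap I^-(p)$ to a point of $\phi(Z)\cap I^+(q)$. Hence $r\in\phi(Z)$.
\end{proof}

\subsection{Operads and algebraic theories}
Operads are colored and symmetric. For an operad $\QQ$, let $\QQ^\otimes\to\Fin$ be its category of operators. Its objects are finite tuples of objects of $\QQ$. A morphism is a pointed map $\alpha$ of index sets together with an operation from the entries in $\alpha^{-1}(j)$ to the $j$-th entry, for each $j$. We call a morphism a \emph{projection} if all these operations are identities. We identify categories with their nerves.

Throughout, $\VV$ is a symmetric monoidal $\infty$-category. Following \cite[Section 2.1]{HA}, $\Alg_\QQ(\VV)$ is the $\infty$-category of functors $\QQ^\otimes\to\VV^\otimes$ over $\Fin$ which send projections to inert morphisms. For ordinary $\VV$, it is equivalent to the category of multifunctors $\QQ\to\VV$.

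\begin{defi}
The \emph{prefactorization operad} $\PP$ has spacetimes as objects. An operation $(M_1,\dots,M_n)\to N$, for $n\geq 0$, is a tuple of $\Loc_m$-morphisms $f_i:M_i\to N$ with pairwise causally disjoint images. A \emph{Cauchy operation} is a single Cauchy morphism.

A morphism $f:M\to N$ is \emph{future-bounded} if $f(M)\subseteq I^-(S)$ for some Cauchy surface $S$ of $N$. The suboperad $\PP^\fb\subseteq\PP$ consists of the Cauchy operations and the operations all of whose entries are future-bounded.
\end{defi}
This is a suboperad because $gf$ is future-bounded if $g$ is, and also if $f$ is future-bounded and $g$ is Cauchy. By (G4), morphisms with relatively compact image are future-bounded.

\begin{defi}
We write $\AQFT_m(\VV)\subseteq\Alg_{\PP}(\VV)$ and $\AQFT_m^\fb(\VV)\subseteq\Alg_{\PP^\fb}(\VV)$ for the full subcategories of algebras satisfying the \emph{time-slice axiom}, i.e.\ sending Cauchy operations to equivalences.
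\end{defi}
If $\VV$ is the category of associative unital algebras, $\AQFT_m(\VV)$ consists of the usual locally covariant theories satisfying Einstein causality and the time-slice axiom \cite[Theorem 2.9]{BPSW}. For gauge theories one may take $\mathbb{E}_1$-algebras in cochain complexes.

\section{\label{sec:bord}Forward, backward and two-sided bordisms}
We describe a composable family of bordisms as the germ of a diagram of spacetimes.

\paragraph{Marked spacetimes and germs:} A \emph{marked spacetime} $(M,\Sigma)$ is a spacetime with a Cauchy surface. Let $\EE$ be the operad whose objects are marked spacetimes and whose operations are those of $\PP$, with no condition on the markings. The forgetful map $\EE\to\PP$ is an equivalence.

A \emph{collar} of $(M,\Sigma)$ is a causally convex open subset containing $\Sigma$, with the induced structures. Finite intersections of collars are collars. Two marked spacetimes have the same \emph{germ} if they have the same marking and a common collar. A \emph{collar map} between them is a Cauchy morphism which is the identity on a common collar. By (G5) there is at most one.

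\paragraph{Time ordering:} An operation $(f_i):((M_i,\Sigma_i))_i\to(N,S)$ in $\EE$ is \emph{forward} if
\begin{itemize}
\item[(F1)] it is a Cauchy operation and $f_1(\Sigma_1)\subseteq J^-(S)$, or
\item[(F2)] $\cl f_i(\Sigma_i)\subseteq I^-(S)$ for all $i$.
\end{itemize}
\emph{Backward} operations are defined by reversing time. Condition (F2) says that the $f_i(\Sigma_i)$ lie in $J^-(S)$ and avoid a neighborhood of $S$.

Forward operations form a suboperad. Indeed, if the outer operation of a composite satisfies (F2), then so does the composite, by Lemma~\ref{lem:closure}. If the outer operation satisfies (F1), the composite inherits (F1) or (F2) from the inner one. We denote by $\EE^+\subseteq\EE$ the suboperad of those forward operations whose underlying operation lies in $\PP^\fb$.

\paragraph{Diagrams:} An \emph{$n$-diagram} is a functor $[n]\to\EE^\otimes$. It consists of a finite forest with $n+1$ levels, a marked spacetime $(M_v,\Sigma_v)$ at each vertex $v$, and, at each vertex above the lowest level, an operation $(f_u:M_u\to M_v)_u$ from its children $u$. Let $\Dia_n$ be the category of $n$-diagrams, in which a morphism is a family of collar maps commuting with the $f_u$, over a fixed chain in $\Fin$. It is a preorder. A \emph{refinement} of a diagram is a choice of collars $V_v\subseteq M_v$ with $f_u(V_u)\subseteq V_v$ whenever $u$ is a child of $v$.

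A diagram is \emph{forward} if all its operations are. This property depends only on the connected component in $\Dia_n$, since morphisms of diagrams preserve and reflect (F1) and (F2).

\begin{lem}\label{lem:codirected}
\begin{itemize}
\item[(a)] If two diagrams lie in the same component of $\Dia_n$, then a refinement of the first maps to the second. In particular, each component is codirected.
\item[(b)] Every forward diagram has a refinement which lies in $\EE^+$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Consider morphisms $w:D\to D''$ and $w':D'\to D''$. The collars $w_v^{-1}(w'_v(M'_v))$ form a refinement of $D$, which maps to $D'$ by $w_v'^{-1}w_v$. Now use induction on the length of a zig-zag.

(b) Let $V_v$ consist of the points of $M_v$ whose image in $M_a$ lies in $I^-(\Sigma_a)$, for every proper ancestor $a$ of $v$ whose operation is not Cauchy. This set is open and causally convex. It contains $\Sigma_v$, because the diagram is forward and the operation at such an $a$ satisfies (F2). The $V_v$ form a refinement in which every non-Cauchy operation takes values in the past of the marking of its target.
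\end{proof}

\begin{defi}
The \emph{two-sided bordisms} form the simplicial set $\BB\to\Fin$ given by $\BB_n:=\pi_0\Dia_n$. The classes of forward and of backward diagrams form simplicial subsets $\BB^+$ and $\BB^-$. A \emph{bordism} is the class of a single operation of $\EE$.
\end{defi}
A bordism thus goes from finitely many causally disjoint partial Cauchy surfaces of a spacetime to a full one. It remembers only the germ of the spacetime around the causally convex hull of these surfaces.

\begin{propo}\label{prop:gluing}
Label the vertices of a forest by germs, and label those above the lowest level by bordisms from their children.
\begin{itemize}
\item[(a)] At most one simplex of $\BB$ has these labels.
\item[(b)] If all the bordisms are forward, there is exactly one.
\end{itemize}
Hence $\BB^+$ and $\BB^-$ are the categories of operators of two operads, denoted by the same symbols, whose objects are germs and whose operations are the forward, respectively backward, bordisms.
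\end{propo}
\begin{proof}
(a) Let $D,D'$ be diagrams with the given labels. Working from the leaves upward, we construct a refinement $(Z_v)$ of $D$ and collar maps $\phi_v:Z_v\to M'_v$ which form a morphism to $D'$. At a leaf take a common collar. At any other vertex $v$, Lemma~\ref{lem:codirected} gives a collar $Z\subseteq M_v$ containing all $f_u(\Sigma_u)$, and a collar map $\phi:Z\to M'_v$ with $\phi f_u=f'_u$ near $\Sigma_u$. Put
\[
Z_v:=Z\cup\bigcup_u f_u(Z_u).
\]
An inextensible causal curve meets $Z$ in an interval. It meets at most one of the $f_u(Z_u)$, in an interval which contains a point of $f_u(\Sigma_u)\subseteq Z$. So it meets $Z_v$ in an interval, and $Z_v$ is a collar.

The set $Z\cap f_u(Z_u)$ has Cauchy surface $f_u(\Sigma_u)$. By (G5), $\phi$ and $f'_u\phi_uf_u^{-1}$ agree on it. These maps therefore combine to a local isometry $\phi_v:Z_v\to M'_v$ which is the identity near $\Sigma_v$. It is a collar map by Lemma~\ref{lem:immersion}.

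(b) This is the gluing construction of \cite{BMS2}; we include the argument. By induction, the subtree below each child $u$ of a vertex is realized by a diagram with top $(M_u,\Sigma_u)$. Represent the bordism at that vertex by $(f_u:V_u\to N)_u$, where $N$ has marking $S$ and $V_u$ is a collar of $M_u$. The set $A:=\bigcup_uf_u(\Sigma_u)$ is achronal. Put
\[
M_u^-:=V_u\cup I^-_{M_u}(\Sigma_u),\qquad N^+:=\big(N\setminus\cl J^-(A)\big)\cup\bigcup_uf_u(V_u).
\]
Then $M_u^-$ is a collar of $M_u$ in which $V_u$ is a future set. It contains the images of all markings in the subtree, so taking preimages refines the subtree to one with top $M_u^-$.

The open set $N^+$ is a future set. Indeed, its first part is one, and a causal curve which leaves $f_u(V_u)$ has already entered $I^+(A)$, which is disjoint from $\cl J^-(A)$. Moreover $S\subseteq N^+$, by (G1) in case (F1) and by Lemma~\ref{lem:closure} in case (F2). So $N^+$ is a collar of $N$.

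Glue the $M_u^-$ to $N^+$ along the $f_u$, and call the result $\widetilde N$. It is Hausdorff, because points of $M_u^-\setminus V_u$ and of $N^+\setminus f_u(V_u)$ are separated by the disjoint open sets $I^-_{M_u}(\Sigma_u)$ and $N^+\setminus\cl J^-(f_u(\Sigma_u))$. Since $V_u$ is a future set in $M_u^-$, the set $N^+$ is a future set in $\widetilde N$.

Consider an inextensible causal curve in $\widetilde N$. Each component of its intersection with some $M_u^-$ meets $\Sigma_u\subseteq N^+$. So the curve meets $N^+$, in one interval which is inextensible in $N^+$. It follows that $S$ is a Cauchy surface of $\widetilde N$, with collar $N^+$. This interval meets $\bigcup_u f_u(V_u)$ in at most one subinterval. Hence there is at most one component of the above kind, counting all $u$ together. The $M_u^-$ are thus causally convex and pairwise causally disjoint in $\widetilde N$. The operation $(M_u^-\to\widetilde N)_u$ represents the given bordism, because $(V_u\to N^+)_u$ maps to both representatives.

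Parts (a) and (b) are the strict Segal condition for $\BB^+$, with composition computed tree by tree. The statement for $\BB^-$ follows by reversing time.
\end{proof}

\begin{rem}\label{rem:BMS}
The operad $\BB^+$ is a presentation, up to equivalence, of the truncated bordism operad of \cite{BMS2}. There a bordism is a zig-zag $M_i\supseteq V_i\to N\leftarrow V\subseteq M$ with $V\to N$ Cauchy. Renaming points so that $V\to N$ is an inclusion gives a forward operation of $\EE$, and globular $2$-cells correspond to the relation in Lemma~\ref{lem:codirected}(a). The Cauchy bordisms in $\BB^+$ are those of \cite{BMS1}. In $\BB$, composition is only partially defined: by Proposition~\ref{prop:gluing}(a), bordisms have a unique composite whenever they fit into one spacetime.
\end{rem}

\begin{propo}\label{prop:factor}
Every operation of $\EE$ is a forward operation followed by a unary backward operation. It is also a backward operation followed by a unary forward operation.
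\end{propo}
\begin{proof}
The two statements are exchanged by time reversal, so we prove the first. Nullary operations are forward. Consider $(f_i):((M_i,\Sigma_i))_i\to(N,S)$ with at least one input. Choose a Cauchy surface $S'\subseteq I^+(S)$ and put
\[
A:=\bigcup_if_i(\Sigma_i),\qquad N_1:=I^+\Big(\bigcup_if_i(M_i)\Big),\qquad O:=I^+(A)\cap I^+(S').
\]
The operation factors through the open future set $N_1$. An inextensible causal curve in $N_1$ is future inextensible in $N$. Its tail is part of an inextensible causal curve of $N$ which meets some $f_i(M_i)$, so it ends up in $O$ by (G1) and (G3). Thus $O\subseteq N_1$ is Cauchy.

Choose Cauchy surfaces $T_0,T$ of $O$ with $T_0\subseteq I^-(T)$. Since $A$ is achronal, it misses $I^+(T_0)\subseteq I^+(A)$. In $N_1$ we therefore have $\cl A\subseteq J^-(T_0)\subseteq I^-(T)$. In $N$ we have $\cl T\subseteq J^+(S')\subseteq I^+(S)$. So $(N_1,T)$ gives the required factorization.
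\end{proof}

\section{\label{sec:comparison}Comparison theorems between AQFT and FFT}
For $X=\BB$ or $\BB^+$, let $\Alg_X(\VV)$ be the $\infty$-category of maps $X\to\VV^\otimes$ over $\Fin$ which send the classes of projections to inert morphisms. For $\BB^+$, these are the algebras over the operad of forward bordisms.

\begin{defi}
An \emph{FFT} is an object of $\Alg_{\BB^+}(\VV)$. We write $\FFT_m^\ts(\VV)$ for the full subcategory of FFTs satisfying the \emph{time-slice axiom}, i.e.\ sending Cauchy bordisms to equivalences. A \emph{two-sided FFT} is an object of $\FFT_m^{\leftrightarrow}(\VV):=\Alg_\BB(\VV)$. No further axiom is imposed on it.
\end{defi}

\begin{theo}\label{theo:main}
For every $m\geq1$ and every symmetric monoidal $\infty$-category $\VV$, there are equivalences
\[
\AQFT_m(\VV)\simeq\FFT_m^{\leftrightarrow}(\VV),\qquad \AQFT_m^\fb(\VV)\simeq\FFT_m^\ts(\VV).
\]
Together with restriction along $\PP^\fb\subseteq\PP$ and $\BB^+\subseteq\BB$, they form the commutative square \eqref{eqn:square}.
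\end{theo}
\begin{proof}
Consider the commutative diagram over $\Fin$
\[
\xymatrix@R=1.5em{
\PP^\otimes & \EE^\otimes\ar[l]\ar[r] & \BB\\
(\PP^\fb)^\otimes\ar[u] & (\EE^+)^\otimes\ar[l]\ar[r]\ar[u] & \BB^+\ar[u]
}
\]
We show that, in each row, pullback identifies both outer categories of theories with the algebras over the middle operad which invert all Cauchy operations. This proves the theorem.
\sk

\noindent\underline{\textit{Top row:}} The map $\EE\to\PP$ is an equivalence, so the claim holds for $\AQFT_m(\VV)$. By Lemma~\ref{lem:codirected}(a) and Proposition~\ref{prop:loc}, $\Alg_\BB(\VV)$ is identified with the $\EE$-algebras which invert collar maps. Given a Cauchy operation, rename the points of its target so that it is an inclusion, and give the target the marking of the source. Both changes are isomorphisms in $\EE$, and the result is a collar map. So inverting collar maps is the same as inverting all Cauchy operations.
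\sk

\noindent\underline{\textit{Bottom row:}} By Lemma~\ref{lem:codirected}, the full subcategory of $\Dia_n$ on the diagrams in $\EE^+$ has codirected components, and its set of components is $\BB^+_n$. Proposition~\ref{prop:loc} identifies $\Alg_{\BB^+}(\VV)$ with the $\EE^+$-algebras which invert collar maps. Every Cauchy bordism in $\BB^+$ is represented in $\EE^+$, so the claim holds for $\FFT_m^\ts(\VV)$.

Next, apply Proposition~\ref{prop:loc} to $\EE^+$ and the \emph{time steps} $\id_M:(M,\Sigma)\to(M,\Sigma')$, where $\Sigma\subseteq J^-(\Sigma')$. The relevant category of diagrams is a disjoint union, indexed by the diagrams in $\PP^\fb$. Each summand is the poset of markings which make that diagram forward. We claim that this poset is non-empty and directed.

Given finitely many such markings, possibly none, choose a new one from the leaves upward. At a vertex $v$, use (G4) to choose $\Sigma_v$ later than the given markings of $M_v$ and subject to one more condition. If the operation at $v$ is a Cauchy morphism $f_u$, take $\Sigma_v$ later than $f_u(\Sigma_u)$. Otherwise there are Cauchy surfaces $S_u$ with $f_u(M_u)\subseteq I^-(S_u)$, and we take $\Sigma_v$ with $S_u\subseteq I^-(\Sigma_v)$ for all $u$. Then (F1) or (F2) holds at $v$, which proves the claim.

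The simplicial set of components is therefore $(\PP^\fb)^\otimes$, and $\Alg_{\PP^\fb}(\VV)$ is identified with the $\EE^+$-algebras which invert time steps. Time steps are Cauchy, and every Cauchy morphism lifts to $\EE^+$. So the claim holds for $\AQFT^\fb_m(\VV)$.
\end{proof}

We write $\FFF_{(-)}:\AQFT_m(\VV)\to\FFT_m^\ts(\VV)$ for the diagonal of \eqref{eqn:square}. The theory $\FFF_\AAA$ takes the value $\AAA(M)$ on the germ of $(M,\Sigma)$, and the value $\AAA((f_i))$ on the class of $(f_i)$. For ordinary targets this is the comparison functor of \cite{BMS1,BMS2}. If only Cauchy operations are kept, the proof of the bottom row gives \cite[Theorem 4.11]{BMS1} for $\infty$-categorical targets.
\sk

For ordinary targets, the partially defined composition in $\BB$ can be avoided. The following argument resembles Deligne's gluing of functors along factorizations \cite{Deligne}.

\begin{theo}\label{theo:exchange}
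Let $\VV$ be an ordinary symmetric monoidal category. Then $\AQFT_m(\VV)$ is equivalent to the category of pairs of multifunctors $\FFF^+:\BB^+\to\VV$ and $\FFF^-:\BB^-\to\VV$ which agree on objects and satisfy the \emph{exchange law}
\[
\FFF^-(b)\,\FFF^+(a)=\FFF^+(a')\,\big(\FFF^-(b_1)\otimes\cdots\otimes\FFF^-(b_k)\big)
\]
whenever $b\,a=a'\,(b_1,\dots,b_k)$ in $\EE$, with $a,a'$ forward, $b,b_i$ backward, and $b$ unary. Morphisms of pairs are families indexed by germs which are multinatural for both members.
\end{theo}
\begin{proof}
By the proof of Theorem~\ref{theo:main}, $\AQFT_m(\VV)$ is equivalent to the category of multifunctors $\EE\to\VV$ which invert collar maps. By Lemma~\ref{lem:codirected}(a), the values of such a multifunctor on objects with the same germ are identified canonically and transitively. We may therefore restrict to multifunctors $\FFF$ which send collar maps to identities. Each of these is constant on bordism classes, so it defines a pair as in the statement.

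Conversely, let a pair be given. Factor an operation as $h=b\,a$ by Proposition~\ref{prop:factor}, and set $\FFF(h):=\FFF^-(b)\FFF^+(a)$. The exchange law equates all such values with the value on one factorization in the opposite order, so $\FFF(h)$ is well defined. Taking one factor to be an identity shows that $\FFF$ extends both $\FFF^+$ and $\FFF^-$. In particular, it sends collar maps to identities. It is compatible with permutations because $\FFF^+$ is.

For composition, write $g=b\,a$ and $h_i=b_i\,a_i$, and refactor $a\,(b_1,\dots,b_n)=b'a'$. Then
\[
\FFF(g)\bigotimes_i\FFF(h_i)=\FFF^-(b\,b')\,\FFF^+\big(a'(a_1,\dots,a_n)\big)=\FFF\big(g(h_1,\dots,h_n)\big).
\]
Proposition~\ref{prop:factor} also shows that $\FFF$ is the only extension, and that multinaturality for $\FFF$ amounts to multinaturality for $\FFF^+$ and $\FFF^-$.
\end{proof}

We turn to additivity. Write $U\Subset U'$ if $U$ has compact closure in $U'$. An \emph{exhaustion} of $M$ is a sequence $U_1\Subset U_2\Subset\cdots$ of non-empty causally convex opens with union $M$. Exhaustions exist, and any two interleave. All inclusions occurring here are future-bounded.

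\begin{defi}
Suppose that $\VV$ has filtered colimits and that $\otimes$ preserves them in each variable.
\begin{itemize}
\item[(a)] An algebra $\AAA$ over $\PP$ or $\PP^\fb$ is \emph{additive at $M$} if $\colim_k\AAA(U_k)\to\AAA(M)$ is an equivalence for one, hence every, exhaustion. It is \emph{additive} if this holds at all $M$.
\item[(b)] An FFT $\FFF$ is \emph{additive} if $\colim_k\FFF(U_k,S_k)\to\FFF(M,\Sigma)$ is an equivalence for every $(M,\Sigma)$, every exhaustion $(U_k)$ of $I^-(\Sigma)$, and all markings $S_k$ making the inclusions $U_k\subseteq U_{k+1}$ forward.
\end{itemize}
\end{defi}

\begin{cor}\label{cor:additive}
For such $\VV$, the functor $\FFF_{(-)}$ restricts to an equivalence between the $\infty$-category of additive AQFTs and that of additive FFTs satisfying the time-slice axiom.
\end{cor}
\begin{proof}
\noindent\underline{\textit{Restriction is an equivalence on additive AQFTs:}} For $\QQ=\PP$ or $\PP^\fb$, let $\widehat\QQ$ be the Ind-completion of the symmetric monoidal envelope of $\QQ$. It is an ordinary symmetric monoidal category, with a canonical multifunctor $y:\QQ\to\widehat\QQ$. By \cite[Sections 2.2.4 and 4.8.1]{HA}, restriction along $y$ identifies $\QQ$-algebras $\AAA$ with symmetric monoidal functors $\widehat\AAA:\widehat\QQ\to\VV$ preserving filtered colimits.

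Let $r(M)\in\widehat{\PP^\fb}$ be the formal colimit of the non-empty causally convex opens $U\Subset M$, ordered by $\Subset$ or equality. Given an operation $(f_i:M_i\to N)$ of $\PP$ and $U_i\Subset M_i$, there is a causally convex open $U'\Subset N$ with all $f_i(U_i)\Subset U'$. The restriction $(U_i\to U')$ lies in $\PP^\fb$. This makes $r$ a multifunctor $\PP\to\widehat{\PP^\fb}$. The inclusions $U\subseteq M$ define multinatural transformations $r\Rightarrow y$, both on $\PP^\fb$ with values in $\widehat{\PP^\fb}$ and on $\PP$ with values in $\widehat\PP$.

For a $\PP^\fb$-algebra $\AAA$, put $\AAA^\sharp:=\widehat\AAA\,r$. We obtain natural maps $\res(\AAA^\sharp)\to\AAA$, and $(\res\AAA')^\sharp\to\AAA'$ for $\PP$-algebras $\AAA'$. Their components are the maps in the definition of additivity. Both additivity and the time-slice axiom depend only on the restriction to $\PP^\fb$. Hence $\res$ and $(-)^\sharp$ are mutually inverse on additive theories.
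\sk

\noindent\underline{\textit{The two notions of additivity correspond:}} Let $\AAA\in\AQFT_m^\fb(\VV)$ correspond to $\FFF$. Their pullbacks to $\EE^+$ agree, and $\AAA(I^-(\Sigma))\simeq\AAA(M)$. So $\FFF$ is additive if and only if $\AAA$ is additive at all spacetimes of the form $I^-_M(\Sigma)$. It remains to show that, for a Cauchy inclusion $M'\subseteq M$, additivity at $M'$ is equivalent to additivity at $M$.

Let $K'\subseteq M'$ and $K\subseteq M$ be compact, and let $\Sigma'$ be a Cauchy surface of $M'$. Choose a causally convex open $U'\Subset M'$ containing $K'$ and the compact set $J(K)\cap\Sigma'$. The domain of dependence $D\subseteq M$ of an acausal Cauchy surface of $U'$ is open and causally convex, and it has the same Cauchy surface \cite[Chapter 14]{ONeill}. It contains $U'\cup K$, since every inextensible causal curve through this set meets $U'$. Intersect $D$ with a relatively compact causally convex open containing $U'\cup K$. The result is a set $U\Subset M$ containing $K$, with $U'\subseteq U$ Cauchy.

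By induction we get exhaustions $(U'_k)$ of $M'$ and $(U_k)$ of $M$ with Cauchy inclusions $U'_k\subseteq U_k$. The time-slice axiom identifies the two comparison maps.
\end{proof}
When $\VV$ is the category of algebras in a cocomplete closed symmetric monoidal category, this recovers the equivalence theorem of \cite{BMS2}.

\section{\label{sec:examples}Non-additive theories}
In this section $m\geq2$, and $\VV$ is the category of associative unital algebras over a field $\bbK$.

\begin{theo}\label{theo:counter}
\begin{itemize}
\item[(a)] There are non-isomorphic $\AAA_0,\AAA_1\in\AQFT_m(\VV)$ with $\FFF_{\AAA_0}\cong\FFF_{\AAA_1}$.
\item[(b)] There is an $\FFF\in\FFT_m^\ts(\VV)$ which is not isomorphic to $\FFF_\AAA$ for any $\AAA\in\AQFT_m(\VV)$.
\end{itemize}
In particular, $\FFF_{(-)}$ is neither full nor essentially surjective.
\end{theo}

The last sentence follows because a morphism lifting the isomorphism in (a) would have invertible components. By Theorem~\ref{theo:main}, we may prove (a) and (b) for the restriction functor $\AQFT_m(\VV)\to\AQFT_m^\fb(\VV)$.

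Let $L$ be a functor from $\Loc_m$ to abelian groups which inverts Cauchy morphisms. The group algebras $\bbK[L(M)]$ are commutative, so they form an AQFT $\bbK[L]$, in which an operation acts by multiplying the images of its entries. The same holds over $\PP^\fb$ if $L$ is defined only on Cauchy and future-bounded morphisms.

Call $f:M\to N$ \emph{weakly forward} if $f(\Sigma)\subseteq J^-(S)$ for some Cauchy surfaces $\Sigma$ of $M$ and $S$ of $N$. Cauchy morphisms and future-bounded morphisms are weakly forward.

All geodesics below are maximal and future directed. A causal geodesic of $M$ has a unique prolongation along $f:M\to N$. By (G3), the prolongation meets $f(M)$ only in the original geodesic. Prolongation is therefore injective, and it is bijective if $f$ is Cauchy. We use coordinates $(t,x,z)\in\bbR\times\bbR\times\bbR^{m-2}$ on Minkowski spacetime $\bbR^m$.

\paragraph{Two theories with the same forward evolution:}
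A \emph{pencil} $\xi$ in $M$ is a sequence $(\gamma_j)_{j\geq1}$ of affinely parametrized null geodesics together with a set $\Delta$ of unparametrized time-like geodesics. The domains of the $\gamma_j$ are arbitrary open intervals in $\bbR$. Prolongation $\xi\mapsto f_*\xi$ makes pencils a functor on $\Loc_m$.

We say that $\xi$ \emph{converges} if, for some $s\in\bbR$, the vectors $\dot\gamma_j(s)$ are defined for large $j$ and converge to a non-zero vector. The geodesic $\gamma$ with this velocity at parameter $s$ is the \emph{limit}. By continuous dependence on initial data, $\dot\gamma_j\to\dot\gamma$ on the whole domain of $\gamma$.

The limit does not depend on $s$. Indeed, suppose there is convergence at $s_0<s_1$. By (G2), the segments $\gamma_j([s_0,s_1])$ stay in one compact set for large $j$. The limit obtained from $s_0$ cannot leave this set before $s_1$, so it is defined at $s_1$.

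If $\xi$ converges, so does $f_*\xi$. If $f_*\xi$ converges and its limit meets $f(M)$, then $\xi$ converges.

We say that $f$ \emph{drops} $\xi$ if $\xi$ does not converge, $f_*\xi$ converges to some $\gamma$, and the following set is unbounded above in $\bbR$:
\[
T(f,\xi):=\big\{s:\ \gamma(s)\text{ lies on the prolongation of some }\delta\in\Delta,\text{ earlier than all of }f(\delta)\big\}.
\]

\begin{lem}\label{lem:drop}
A weakly forward morphism drops no pencil. A composite $M\xrightarrow{f}N\xrightarrow{g}P$ drops $\xi$ if and only if $f$ drops $\xi$ or $g$ drops $f_*\xi$.
\end{lem}
\begin{proof}
Suppose $f(\Sigma)\subseteq J^-(S)$. Every $\delta\in\Delta$ meets $\Sigma$, so $\gamma(s)\in J^-(S)$ for $s\in T(f,\xi)$. Since $\gamma$ enters $I^+(S)$ and stays there, $T(f,\xi)$ is bounded above.

For the second claim we may assume that $\xi$ does not converge and that $(gf)_*\xi$ converges to some $\gamma$, since otherwise both sides are false. There are two cases.

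If $f_*\xi$ converges, then $g$ does not drop it, and $\gamma(s_0)\in g(N)$ for some $s_0$. For $s\in T(gf,\xi)$ with $s>s_0$, the point $\gamma(s)$ lies causally between $\gamma(s_0)$ and a point of $gf(M)$. It therefore lies in $g(N)$. So $T(gf,\xi)$ and $T(f,\xi)$ agree above $s_0$.

If $f_*\xi$ does not converge, then $f$ does not drop $\xi$, and $\gamma$ misses $g(N)$. The prolongation of $\delta$ meets $g(N)$ in an interval containing $gf(\delta)$. A point of the prolongation outside $g(N)$ precedes this interval if and only if it precedes $gf(\delta)$. So $T(gf,\xi)=T(g,f_*\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:counter}(a)]
Let $L_0(M)=L_1(M)$ be the free abelian group on the pencils in $M$. Define
\[
L_1(f)\xi:=f_*\xi,\qquad L_0(f)\xi:=\begin{cases}0&\text{if $f$ drops $\xi$,}\\ f_*\xi&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{lem:drop}, both are functors, and they agree on all weakly forward morphisms. In particular, both invert Cauchy morphisms. So $\AAA_i:=\bbK[L_i]$ are AQFTs with the same restriction to $\PP^\fb$.

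Every map $\AAA_1(f)$ is injective. Now let $f$ be the inclusion of the future set $\{t>x\}$ into $\bbR^m$. Take $\gamma_j(s)=(s+1/j,s,0)$, and let $\Delta$ consist of the geodesics $\{(t,i,0):t>i\}$ for $i\geq1$. This pencil does not converge in $\{t>x\}$. In $\bbR^m$ it converges to $\gamma(s)=(s,s,0)$, and $T(f,\xi)$ contains all positive integers. Thus $f$ drops $\xi$, the map $\AAA_0(f)$ is not injective, and $\AAA_0\not\cong\AAA_1$.
\end{proof}

\paragraph{A functorial theory which is not algebraic:}
A \emph{probe} $\eta$ in $M$ consists of unparametrized time-like geodesics $(\delta_i)_{i\geq1}$, unparametrized null geodesics $(\gamma_j)_{j\geq1}$, and functions $c_{ij}:\delta_i\to\bbZ$ which count crossings. This means that, for $p\leq q$ on $\delta_i$,
\[
c_{ij}(q)-c_{ij}(p)=\#\big\{r\in\delta_i\cap\gamma_j:\ p\leq r\leq q,\ r\neq p\big\}.
\]
The number on the right is finite, because $\gamma_j$ is a closed embedded curve which is nowhere tangent to $\delta_i$. The counters extend uniquely to prolongations. So probes form a functor on $\Loc_m$, and $f_*$ is injective for all $f$ and bijective for Cauchy $f$.

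Call $\eta$ \emph{locally finite} if every compact set meets $\delta_i$ for only finitely many $i$. Fix a free ultrafilter $\omega$ on the positive integers. For a Cauchy surface $\Sigma$, put
\[
D(\eta,\Sigma):=\big\{i:\ c_{ij}(\delta_i\cap\Sigma)<0\text{ for $\omega$-almost all }j\big\}.
\]
We call $\eta$ \emph{late} if it is locally finite and $D(\eta,\Sigma)$ is infinite.

\begin{lem}\label{lem:late}
Lateness does not depend on $\Sigma$. If $f$ is weakly forward and $f_*\eta$ is late, then $\eta$ is late. If $f$ is Cauchy, the converse holds too.
\end{lem}
\begin{proof}
Let $\eta$ be locally finite and let $\Sigma,\Sigma'$ be Cauchy surfaces. Write $\sigma_i$ for the compact segment of $\delta_i$ between them. If $\omega$-almost all $\gamma_j$ miss $\sigma_i$, then $i$ belongs to both or to neither of $D(\eta,\Sigma)$ and $D(\eta,\Sigma')$. We show that this is the case for all but finitely many $i$.

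If every compact set is missed by $\omega$-almost all $\gamma_j$, it is the case for all $i$. Otherwise, since $\omega$ is an ultrafilter, some compact $K$ is met by $\omega$-almost all $\gamma_j$. These $\gamma_j$ lie in $J(K)$, so they can meet $\sigma_i$ only in
\[
\big(J^+(K)\cap J^-(\Sigma\cup\Sigma')\big)\cup\big(J^-(K)\cap J^+(\Sigma\cup\Sigma')\big).
\]
This set is compact by (G2), so all but finitely many $\delta_i$ miss it. This proves the first claim.

If $f_*\eta$ is locally finite, so is $\eta$. If $f(\Sigma)\subseteq J^-(S)$, then $D(f_*\eta,S)\subseteq D(\eta,\Sigma)$, because the counters are non-decreasing. This proves the second claim.

Finally, let $f$ be Cauchy. Then $D(f_*\eta,f(\Sigma))=D(\eta,\Sigma)$. A prolongation of $\delta_i$ which meets a compact set $K$ also meets the compact subset $J(K)\cap f(\Sigma)$ of $f(M)$. So $f_*\eta$ is locally finite if $\eta$ is.
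\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:counter}(b)]
Let $L(M)$ be the free abelian group on the probes in $M$ which are not late. By Lemma~\ref{lem:late}, prolongation makes $\bbK[L]$ an object of $\AQFT_m^\fb(\VV)$. We show that it is not isomorphic to the restriction of an AQFT.

Put $u=t-x$ and $v=t+x$, and consider the inclusions
\[
U:=N\cap\{u>-1\}\ \xrightarrow{\ f\ }\ N:=I^-(0)\ \xrightarrow{\ g\ }\ \bbR^m.
\]
They are $\Loc_m$-morphisms, since $u$ is non-decreasing along causal curves. Both $g$ and $gf$ are future-bounded, because $N\subseteq\{t<0\}$. For an AQFT $\AAA$, the image of $\AAA(gf)$ is contained in the image of $\AAA(g)$. It suffices to show that this containment fails for $\bbK[L]$.

Define a probe $\eta$ in $U$, lying in the plane $z=0$, by
\[
\delta_i:=\Big\{v=\frac{u}{(i+1)^2},\ -1<u<0\Big\},\qquad \gamma_j:=\Big\{u=-1+\frac1{j+1},\ v<0\Big\}.
\]
Each $\delta_i$ crosses each $\gamma_j$ once. Let $c_{ij}$ be $-1$ before the crossing and $0$ from the crossing on. For any Cauchy surface $\Sigma$ of $U$, the point $\delta_i\cap\Sigma$ has $u>-1$, so $c_{ij}(\delta_i\cap\Sigma)=0$ for all large $j$. Hence $D(\eta,\Sigma)=\emptyset$, and $\eta$ is not late.

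The probe $f_*\eta$ is locally finite, because $v/u$ has a positive lower bound on each compact subset of $N$. The hyperboloid $S=N\cap\{uv-|z|^2=1\}$ is a Cauchy surface of $N$. The prolongation of $\delta_i$ meets it at $u=-(i+1)$, before all its crossings. So $D(f_*\eta,S)$ contains every $i$, and $f_*\eta$ is late.

The generator $g_*f_*\eta$ lies in the image of $L(gf)$. It does not lie in the image of $L(g)$, because $g_*$ is injective on probes and $f_*\eta$ is not a generator of $L(N)$. The corresponding basis element of the group algebra therefore lies in the image of $\bbK[L](gf)$ but not in that of $\bbK[L](g)$.
\end{proof}

\begin{rem}
Lemmas~\ref{lem:drop} and~\ref{lem:late} use only that incoming surfaces lie in the causal past of the outgoing one. The obstruction thus comes from the direction of time, and not from the closure condition in (F2). For $\bbK=\mathbb{C}$, the group algebras are $\ast$-algebras and all maps above are $\ast$-homomorphisms, so Theorem~\ref{theo:counter} also holds for $\ast$-algebras. The examples are designed to separate the axioms and are not proposed as physical models.
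\end{rem}

\appendix
\section{\label{app:loc}A localization criterion}
The following is a variant of \cite[Theorem 3.8]{MG}, whose operadic version is proved in \cite{ACP}. Our subcategories need not contain all isomorphisms, so we include a proof. It follows the method of \cite{AC,ACP}.

Let $\QQ$ be an operad and $W$ a wide subcategory of its category of unary operations. Let $W^\otimes\subseteq\QQ^\otimes$ consist of the tuples of morphisms in $W$ lying over identities of $\Fin$. Let $\mathbf{D}_n$ be the category of functors $[n]\to\QQ^\otimes$ and natural transformations with components in $W^\otimes$. The sets $X_n:=\pi_0\mathbf{D}_n$ form a simplicial set, with maps $\QQ^\otimes\to X\to\Fin$. Define $\Alg_X(\VV)$ as in Section~\ref{sec:comparison}.

\begin{propo}\label{prop:loc}
Suppose that every component of every $\mathbf{D}_n$ is a directed or codirected preorder. Then pullback $\Alg_X(\VV)\to\Alg_\QQ(\VV)$ is fully faithful, and its essential image consists of the algebras which invert $W$.
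\end{propo}
\begin{proof}
Let $\mathbf{E}_k\subseteq\Fun([k],\QQ^\otimes)$ be the full subcategory of chains of morphisms in $W^\otimes$. The $n$-simplices of $\mathbf{E}_k$ are the $k$-simplices of $\mathbf{D}_n$. The components of $\mathbf{D}_n$ are weakly contractible, so $X$ is the colimit of $[k]\mapsto\mathbf{E}_k$ in simplicial spaces. The reflection from simplicial spaces onto $\infty$-categories preserves colimits, and it sends a simplicial set to the $\infty$-category which that set presents \cite{JT}. For every $\infty$-category $\mathbf{C}$ we obtain
\[
\Fun(X,\mathbf{C})\simeq\lim_{[k]\in\Delta}\Fun(\mathbf{E}_k,\mathbf{C}).
\]

Let $\Fun^W(\mathbf{E}_k,\mathbf{C})$ be the full subcategory of functors which invert the morphisms with components in $W^\otimes$. The map $\mathbf{E}_k\to X$ sends these morphisms to degenerate edges, because a morphism of $W^\otimes$ is connected in $\mathbf{D}_1$ to the identity of its target. So the limit is unchanged if $\Fun$ is replaced by $\Fun^W$.

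Let $c:\QQ^\otimes\to\mathbf{E}_k$ be the inclusion of constant chains, and let $e$ be evaluation at $0$. Then $ec=\id$, and there is a natural transformation $ce\Rightarrow\id$ with components in $W^\otimes$. Hence $c^*$ is an equivalence on $\Fun^W$, and the cosimplicial diagram is essentially constant. We conclude that $\Fun(X,\mathbf{C})\simeq\Fun^W(\QQ^\otimes,\mathbf{C})$.

Apply this to $\mathbf{C}=\VV^\otimes$ and to $\mathbf{C}=\Fin$. Since $\VV^\otimes\to\Fin$ is a categorical fibration, taking fibers gives the same equivalence for functors over $\Fin$. The conditions on projections correspond by definition. Finally, an algebra inverts $W^\otimes$ if and only if it inverts $W$.
\end{proof}

\begin{thebibliography}{BPSW21}
\bibitem[ACP26]{ACP} K.~Arakawa, V.~Carmona and F.~Pratali, \emph{Relative dendroidal Rezk nerve and applications}, arXiv:2606.11895.
\bibitem[AC26]{AC} K.~Arakawa and B.~Cnossen, \emph{A short proof of the universality of the relative Rezk nerve} (2026).
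\bibitem[Ati88]{Atiyah} M.~Atiyah, \emph{Topological quantum field theories}, Publ.\ Math.\ IH\'ES \textbf{68} (1988).
\bibitem[BCGS24]{BCGS} M.~Benini, V.~Carmona, A.~Grant-Stuart and A.~Schenkel, \emph{On the equivalence of AQFTs and prefactorization algebras}, arXiv:2412.07318.
\bibitem[BPS20]{BPS} M.~Benini, M.~Perin and A.~Schenkel, \emph{Model-independent comparison between factorization algebras and algebraic quantum field theory on Lorentzian manifolds}, Commun.\ Math.\ Phys.\ \textbf{377} (2020), arXiv:1903.03396.
\bibitem[BPSW21]{BPSW} M.~Benini, M.~Perin, A.~Schenkel and L.~Woike, \emph{Categorification of algebraic quantum field theories}, Lett.\ Math.\ Phys.\ \textbf{111} (2021), arXiv:2003.13713.
\bibitem[BFV03]{BFV} R.~Brunetti, K.~Fredenhagen and R.~Verch, \emph{The generally covariant locality principle: A new paradigm for local quantum field theory}, Commun.\ Math.\ Phys.\ \textbf{237} (2003).
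\bibitem[BMS25a]{BMS1} S.~Bunk, J.~MacManus and A.~Schenkel, \emph{Lorentzian bordisms in algebraic quantum field theory}, Lett.\ Math.\ Phys.\ \textbf{115}, 16 (2025), arXiv:2308.01026.
\bibitem[BMS25b]{BMS2} S.~Bunk, J.~MacManus and A.~Schenkel, \emph{An equivalence theorem for algebraic and functorial QFT}, arXiv:2504.15759.
\bibitem[CG17]{CG} K.~Costello and O.~Gwilliam, \emph{Factorization algebras in quantum field theory, Volume 1}, Cambridge University Press (2017).
\bibitem[Del73]{Deligne} P.~Deligne, \emph{Cohomologie \`a supports propres}, SGA 4, Expos\'e XVII, Lecture Notes in Math.\ \textbf{305}, Springer (1973).
\bibitem[HK64]{HK} R.~Haag and D.~Kastler, \emph{An algebraic approach to quantum field theory}, J.\ Math.\ Phys.\ \textbf{5} (1964).
\bibitem[JT07]{JT} A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp.\ Math.\ \textbf{431} (2007).
\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher Algebra} (2017).
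\bibitem[MG19]{MG} A.~Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr.\ Geom.\ Topol.\ \textbf{19} (2019).
\bibitem[Min19]{Minguzzi} E.~Minguzzi, \emph{Lorentzian causality theory}, Living Rev.\ Relativ.\ \textbf{22}, 3 (2019).
\bibitem[ONe83]{ONeill} B.~O'Neill, \emph{Semi-Riemannian geometry}, Academic Press (1983).
\bibitem[Sbi16]{Sbierski} J.~Sbierski, \emph{On the existence of a maximal Cauchy development for the Einstein equations: a dezornification}, Ann.\ Henri Poincar\'e \textbf{17} (2016).
\bibitem[Seg04]{Segal} G.~Segal, \emph{The definition of conformal field theory}, London Math.\ Soc.\ Lecture Note Ser.\ \textbf{308} (2004).
\bibitem[ST11]{ST} S.~Stolz and P.~Teichner, \emph{Supersymmetric field theories and generalized cohomology}, Proc.\ Sympos.\ Pure Math.\ \textbf{83} (2011).
\end{thebibliography}

\end{document}
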